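\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bn}{\mathbf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Absolute continuity of the spectrum of periodic elastic rods, pipes and strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
{\bf Abstract}: We consider the vibrations of a homogeneous isotropic elastic waveguide, which is a body of revolution or a plane strip with an arbitrary smooth periodic profile. Its lateral surface is free or clamped. We prove that no spectral band shrinks to a point, so that the spectrum is purely absolutely continuous. Moreover, a band starting at $\Lambda$ has length at least $\exp(-C(1+\Lambda)^q)$, where $q$ is an absolute constant.
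}

\section{Introduction}

We investigate the spectrum of the linear elasticity system in a homogeneous isotropic body $\Pi$, which is periodic in one direction and bounded in the others. The body is a solid of revolution (a rod), a hollow body of revolution (a pipe), or a plane strip. Its profile consists of one or two smooth periodic curves, and each component of the boundary is either traction-free or clamped. The Floquet--Bloch theory presents the spectrum as a union of bands,
\begin{equation}\label{bands}
\sigma=\bigcup_{k=1}^\infty\Upsilon_k,\qquad
\Upsilon_k=\{\Lambda_k(\eta):\eta\in[0,2\pi)\},
\end{equation}
where $\Lambda_k(\eta)$ are the eigenvalues of a model problem in the periodicity cell.

A good deal is known about the gaps between the bands of elastic waveguides, see \cite{Na,NRT,BT}. A more basic question is whether a band can be a single point. That point would be an eigenvalue of infinite multiplicity, so that a perfectly periodic structure would trap waves. The question is listed as open in \cite{BNR} even for the Neumann Laplacian. For elasticity it was taken up by Bakharev and Taskinen \cite{BT}. They consider cells joined by ligaments of size $h$ and calculate $\Lambda_k(\eta)$ up to $O(h^{3/2})$. When their correction term depends on $\eta$, the $k$th band has positive length for $h$ below a threshold depending on $k$. For a fixed waveguide this gives information on finitely many bands only.

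The purpose of this work is to answer the question for all bands, without any small parameter. Theorem \ref{main} contains the following claim:

\smallskip
{\it For every smooth periodic rod, pipe or strip the spectrum is purely absolutely continuous. The length of every band satisfies
\begin{equation}\label{length}
|\Upsilon_k|\ge\exp\big(-C(1+\min\Upsilon_k)^q\big),
\end{equation}
where $C$ depends on the waveguide and its material, and $q$ is an absolute constant.}
\smallskip

The profile may have overhangs and arbitrarily thin necks, and no mirror symmetry across a cross-section is assumed. In particular, the claim holds for all $h$ and all $k$ in a chain of solid isotropic beads of revolution joined by circular ligaments, once the edges are rounded. We do not treat sharp edges, cavities, anisotropic materials, or three-dimensional bodies without an axis of revolution. Thus the general Lipschitz waveguides of \cite{BT} are not covered.

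Most proofs of absolute continuity go back to Thomas \cite{Th}, who made the Floquet parameter complex; see the survey \cite{Ku}. For scalar operators in curved plane strips the problem was solved in \cite{SW,ShS,SuSh}, by straightening the strip. Friedlander \cite{Fr} treated scalar waveguides of any dimension which are symmetric with respect to a cross-section. For generic scalar coefficients, see \cite{FH}. We know of no earlier theorem of this kind for the elasticity system in a non-cylindrical waveguide.

We too use a complex parameter $\eta=-i\tau$ and a conformal map. The new difficulty is that the Lam\'e system has double complex characteristics. As a result, the limit problem for $\tau\to\infty$ contains a large term $\tau K$, which is not a perturbation. We show that $K$ is self-adjoint and smoothing when $\tau$ runs through a suitable arithmetic progression. Its eigenvalues are then so sparse that $1+\tau K$ has a good inverse for most of these $\tau$. Self-adjointness is also the mechanism in \cite{Fr}, where it comes from the mirror symmetry; here it appears only in the limit. The other tools are classical: the Kolosov--Muskhelishvili potentials \cite{Mu}, the bilinear form of Friedrichs \cite{Fri}, which defines $K$, and integral representations in the manner of Vekua \cite{Ve} and Henrici \cite{He}.

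Section \ref{s2} contains the formulation of the problem and the notation. In Section \ref{s3} we construct exact solutions with a small Floquet multiplier, calculate their boundary values and solve the limit problem. The main result is stated and proved in Section \ref{s4}. The proof of a lemma on scalar waves is given in the appendix, Section \ref{s5}.

\section{Problem formulation and band-gap spectrum}\label{s2}

\subsection{Spectral elasticity problem in the waveguide.}\label{s21}
Let $Z=z+ir$ be a complex variable. Take two disjoint, simple, closed, non-contractible $C^\infty$-curves on the cylinder $\mathbb C/\mathbb Z$. Their lifts to $\mathbb C$ are an upper curve $\Gamma_+$ and a lower curve $\Gamma_-$, and we denote by $D=D+1$ the domain between them. The waveguide $\Pi\subset\mathbb R^d$ is of one of three types.
\begin{itemize}
\item A {\it strip}: $d=2$ and $\Pi=D$.
\item A {\it pipe}: $d=3$, $\overline D\subset\{r>0\}$, and $\Pi=\{(r,\varphi,z):z+ir\in D\}$ in cylindrical coordinates.
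\item A {\it rod}: $d=3$, $\Gamma_+\subset\{r>0\}$, $\Gamma_-$ is the mirror image of $\Gamma_+$ in the real axis, and $\Pi$ is given by the same formula with $r\ge0$.
\end{itemize}
For a rod we put $D_0=D\cap\{r>0\}$ and $\Gamma_0=\Gamma_+$. Otherwise $D_0=D$ and $\Gamma_0=\Gamma_+\cup\Gamma_-$.

The density equals $1$, and the Lam\'e constants satisfy $\mu>0$, $d\lambda+2\mu>0$. Let $\epsilon(u)$ be the strain tensor of the displacement $u$, and let
$Nu=\lambda(\operatorname{div}u)\bn+2\mu\epsilon(u)\bn$ be the traction, where $\bn$ is the outward unit normal. The spectral problem reads
\begin{gather}
-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u=\Lambda u\quad\text{in }\Pi,\label{lame}\\
Nu=0\ \text{ on the free part},\qquad u=0\ \text{ on the clamped part of }\partial\Pi.\label{bc}
\end{gather}
Each component of $\partial\Pi$ is either entirely free or entirely clamped. In a rod, the auxiliary curve $\Gamma_-$ is given the type of $\Gamma_+$. The energy form
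$\int_\Pi(\lambda|\operatorname{div}u|^2+2\mu|\epsilon(u)|^2)\,dx$,
on the $H^1$-fields vanishing on the clamped part, defines a self-adjoint operator $\cT\ge0$ in $L^2(\Pi)^d$.

\subsection{Floquet--Bloch--Gelfand transform.}
Let $\varpi=\Pi/\mathbb Z$ be the periodicity cell with its ends identified. For $\eta\in\mathbb C$, replacing $\partial_z$ by $\partial_z+i\eta$ gives a form $\mathfrak a_\eta$, polynomial in $\eta$, and an operator $\cT(\eta)$ in $L^2(\varpi)^d$. The Korn inequality yields
\begin{equation}\label{korn}
\re\mathfrak a_\eta(U,U)\ge c\|U;H^1(\varpi)\|^2-C(1+|\eta|^2)\|U;L^2(\varpi)\|^2 .
\end{equation}
Hence $\cT(\eta)$ is an entire family of type (B) with compact resolvents, and $\cT$ is unitarily equivalent to its direct integral over $[0,2\pi)$. For real $\eta$ its eigenvalues, in increasing order, are the numbers $\Lambda_k(\eta)$ in \eqref{bands}.

We say that a function {\it has multiplier} $\alpha$ if the shift $z\mapsto z+1$ multiplies it by $\alpha$. By elliptic regularity, $\Lambda$ is an eigenvalue of $\cT(\eta)$ if and only if \eqref{lame}--\eqref{bc} has a nonzero solution $u\in C^\infty(\overline\Pi)^d$ with multiplier $e^{i\eta}$. We need two standard facts.
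\begin{itemize}
\item[(A)] For an entire family with compact resolvents, the set of $\eta\in\mathbb C$ for which a given number is an eigenvalue is either $\mathbb C$ or discrete \cite[Th.\,VII.1.10]{Ka}.
\item[(B)] For real $\eta$, the eigenvalues and an orthonormal basis of eigenvectors of $\cT(\eta)$ can be arranged into analytic branches \cite[Th.\,VII.3.9, Rem.\,VII.4.22]{Ka}. If no eigenvalue branch is constant, the spectrum of $\cT$ is purely absolutely continuous \cite[Th.\,XIII.86]{RS}.
\end{itemize}

\subsection{Azimuthal harmonics.}
For $d=3$, a field is {\it of order} $m\in\mathbb Z$ if it has the form
\[
u=e^{im\varphi}(u_r\,e_r+iu_\varphi\,e_\varphi+u_z\,e_z),
\]
where the {\it amplitudes} $u_r,u_\varphi,u_z$ depend on $z$ and $r$ only. Its traction has the same form, and we denote the amplitudes of the traction by $t(u)=(t_r,t_\varphi,t_z)$. Rotational symmetry gives $\cT(\eta)=\bigoplus_m\cT_m(\eta)$. The reflection $\varphi\mapsto-\varphi$ turns $u$ into a field $u^\flat$ of order $-m$ with amplitudes $u_r,-u_\varphi,u_z$. Thus $\cT_m(\eta)$ and $\cT_{-m}(\eta)$ have the same eigenvalues.

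The Cartesian components of a field of order $m\ne0$ contain only angular frequencies of modulus at least $|m|-1$. Together with \eqref{korn} and the $2\pi$-periodicity of the spectrum, this implies
\begin{equation}\label{largem}
\cT_m(\eta)\ge cm^2-C\qquad\text{for real }\eta .
\end{equation}
For a strip we always take $m=0$ and omit the $\varphi$-components, as well as all terms with the coefficient $m/r$.

\subsection{Additional notation.}
The quotient $D/\mathbb Z$ is conformally an annulus. Hence there is a conformal map $Z=\omega(\zeta)$ of a straight strip $\{\zeta=s+iy:|y|<w\}$ onto $D$, with $\omega(\zeta+1)=\omega(\zeta)+1$. It extends to a $C^\infty$-diffeomorphism of the closures with $\omega'\neq0$, and maps $y=\pm w$ onto $\Gamma_\pm$. For a rod, uniqueness of $\omega$ up to a real shift gives $\omega(\bar\zeta)=\overline{\omega(\zeta)}$.

Let $\tau\ge1$. We denote by $\cO_\tau$ the space of functions which are holomorphic in $D$, smooth in $\overline D$, and have multiplier $e^{-\tau}$. These are the functions $F=e^{-\tau\zeta}f(\zeta)$ with $1$-periodic $f$. The operator $\partial=d/dZ$ is a bijection of $\cO_\tau$, and we also write $F'=\partial F$. In the case of a rod, $F$ is called {\it symmetric} if it is real on the real axis.

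For a smooth function $b$ on $\Gamma_0$ with multiplier $e^{-\tau}$, let $\|b\|_0$ be the $L^2$-norm of $e^{\tau s}b$ over $0<s<1$ on the curves forming $\Gamma_0$. Let $\delta=(\omega')^{-1}\partial_s$ be the derivative with respect to $Z$ along the boundary, so that $\delta F=F'$ for $F\in\cO_\tau$. We put $\|b\|_j=\|\delta^jb\|_0$ for $j\in\mathbb Z$. Fourier series show that $\delta$ is invertible and that
\begin{equation}\label{norms}
\|b\|_{j-1}\le C\tau^{-1}\|b\|_j,\qquad
\|b\|_1\asymp\tau\|e^{\tau s}b\|_{L^2}+\|\partial_s(e^{\tau s}b)\|_{L^2}.
\end{equation}

Throughout, $C$ and $c$ are positive constants depending only on $\Pi$, $\lambda$, $\mu$, and $q$ stands for absolute constants. We introduce a parameter $M\ge2$ and assume in Sections \ref{s3} and \ref{s5} that
\begin{equation}\label{range}
0\le m\le M,\qquad\Lambda\in\mathbb C,\quad M^{-1}\le|\Lambda|\le M,\qquad\tau\ge C_0M^4,
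\end{equation}
with $C_0$ large enough. The notation $X\lesssim Y$ means $X\le CM^qY$. Finally,
\[
\kappa_p^2=\frac{\Lambda}{\lambda+2\mu},\qquad\kappa_s^2=\frac\Lambda\mu,\qquad
\beta=\frac{\kappa_s^2-\kappa_p^2}{2\kappa_s^2}=\frac{\lambda+\mu}{2(\lambda+2\mu)}\in\Big(0,\frac12\Big).
\]

\section{Asymptotic procedure}\label{s3}

We construct exact solutions of the system \eqref{lame} with multiplier $e^{-\tau}$, disregarding \eqref{bc}. The goal is to approximate arbitrary boundary data by the data of such solutions.

\subsection{The first step: scalar waves.}
Put $\nu=m-\frac12$, $\varrho=r^{-1/2}$ for $d=3$, and $\nu=0$, $\varrho=1$ for $d=2$. Put also
\[
\gamma=\nu(\nu+1),\qquad\theta=\tfrac\pi2(\nu-1)\ \text{ for a rod},\qquad\theta=0\ \text{ otherwise}.
\]
Terms with the factor $\gamma$ are absent for a strip. For a quantity $A$ depending on $\Lambda$ we write
\[
\fR A(\Lambda)=\tfrac12\Big(e^{i\theta}A(\Lambda)+\overline{e^{i\theta}A(\bar\Lambda)}\Big).
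\]
This is $\re(e^{i\theta}A)$ if $\Lambda$ is real or if $A$ does not depend on $\Lambda$. The operation $\fR$ commutes with $\partial_z$, $\partial_r$ and with multiplication by $\Lambda^{\pm1}$.

\begin{lemma}\label{scalar}
Let $\kappa^2$ be $\kappa_p^2$ or $\kappa_s^2$. There is a linear operator $E_\kappa$, holomorphic in $\Lambda$, which maps $\cO_\tau$ to smooth functions on $D_0\cup\Gamma_0$ with multiplier $e^{-\tau}$ and has the following properties.
\begin{itemize}
\item[(a)] $(\Delta+\kappa^2)(e^{im\varphi}E_\kappa F)=0$ and $\partial_zE_\kappa F=E_\kappa F'$.
\item[(b)] For $J=1,2,3$ and any derivative $\nabla^\alpha$ in $(z,r)$ of order $|\alpha|\le2$,
\[
\Big\|\nabla^\alpha\Big(E_\kappa F-\varrho\sum_{j<J}a_j(r)\,\partial^{-j}F\Big)\Big\|_0\lesssim\|F\|_{|\alpha|-J},
\]
where
\[
a_0=1,\qquad a_1=\frac i2\Big(\kappa^2r+\frac\gamma r\Big),\qquad a_2=\frac{a_1^2}2+\frac{\gamma}{4r^2}.
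\]
\item[(c)] If $\Pi$ is a rod and $F$ is symmetric, then $e^{im\varphi}\fR E_\kappa F$ extends smoothly to the axis.
\end{itemize}
\end{lemma}

The proof is given in Section \ref{s5}. We write $E_p$, $E_s$ for the two operators, and $a_j^p$, $a_j^s$ for their coefficients.

\subsection{Second step: elastic waves and their boundary values.}
Let $F,G,H\in\cO_\tau$. For a rod they are assumed symmetric, and for a strip $G=0$. We define
\[
P=E_p\big(\tfrac12H-\kappa_s^{-2}F'\big),\qquad
\chi=E_s\big(\tfrac12\partial^{-1}H+\kappa_s^{-2}F\big),\qquad\psi=E_sG,
\]
put $Q=P+\partial_z\chi$, $X=\kappa_s^2\chi$, and take the ansatz
\begin{equation}\label{ansatz}
v=\nabla(e^{im\varphi}\fR Q)+e^{im\varphi}(\fR X)\,e_z+i\operatorname{curl}\big(e^{im\varphi}(\fR\psi)\,e_z\big).
\end{equation}
The contribution of $P$ is a gradient satisfying the Helmholtz equation with $\kappa_p$. The contributions of $\chi$ and $\psi$ are divergence-free and satisfy it with $\kappa_s$. Hence $v\in C^\infty(\overline\Pi)^d$ is an exact solution of \eqref{lame}, of order $m$ and with multiplier $e^{-\tau}$. Its amplitudes are
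\begin{equation}\label{ampl}
v_z=\fR(\partial_zQ+X),\quad v_r=\fR\Big(\partial_rQ-\frac mr\psi\Big),\quad
v_\varphi=\fR\Big(\frac mrQ-\partial_r\psi\Big).
\end{equation}
We measure the size of the densities by
\[
\cN=\|Y_2\|_0+\|F\|_1+\|G\|_2,\qquad\text{where }Y_j=\partial^jH+i\beta r\,\partial^jF .
\]
Note that $\cN$ does not contain $\|H\|_2$ or $\|F\|_2$ separately. The particular form of $P$ and $\chi$ is chosen so that the errors are small compared with $\cN$.

Let $\operatorname{data}v$ be the triple $t(v)$ on the free curves of $\Gamma_0$, and the triple $(v_r,v_\varphi,v_z)$ on the clamped ones. Let $\|\cdot\|_*$ be the norm of triples which equals $\|\cdot\|_0$ on the free curves and $\|\cdot\|_1$ on the clamped ones. Put $c_\pm=-\beta/2$ if $\Gamma_\pm$ is free, and $c_\pm=(1-\beta)/2$ if it is clamped. With $H_1=H'+\frac12(1+\beta)F$, we define on $\Gamma_\pm$
\begin{equation}\label{limit}
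\begin{gathered}
B=e^{\pm i\theta}(H_1+i\beta rF')+c_\pm\,\overline{e^{\pm i\theta}F},\\
B_3=\re(e^{\pm i\theta}G')\ \text{ (free)},\qquad B_3=\im(e^{\pm i\theta}G')\ \text{ (clamped)}.
\end{gathered}
\end{equation}
On $\Gamma_0$ we always have $e^{\pm i\theta}=e^{i\theta}$.

We identify the normal with the complex number $\bn=n_z+in_r$. To a complex $B$ and a real $B_3$ on $\Gamma_0$ we associate the real triple $\cJ(B,B_3)=(b_r,b_\varphi,b_z)$ given by
\begin{align*}
b_z-ib_r&=2\mu\varrho\,\bn\,\delta B,& b_\varphi&=-i\mu\varrho\,\bn\,\delta B_3&&\text{(free)},\\
b_z-ib_r&=\varrho B,& b_\varphi&=\varrho B_3&&\text{(clamped)}.
\end{align*}
Here $-i\bn\delta$ is, up to sign, the derivative with respect to arc length. So $\cJ$ is a bijection between smooth pairs and smooth real triples with multiplier $e^{-\tau}$, and by \eqref{norms},
\begin{equation}\label{Jnorm}
\|\cJ(B,B_3)\|_*\asymp\|B\|_1+\|B_3\|_1 .
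\end{equation}

\begin{lemma}\label{elastic}
We have $\|\operatorname{data}v-\cJ(B,B_3)\|_*\lesssim\tau^{-1}\cN$.
\end{lemma}

\begin{proof}
We write $A_1\approx A_2$ if $\|A_1-A_2\|_0\lesssim\tau^{-1}\cN$.

$1^\circ$. The functions $Y_j$ satisfy
\begin{equation}\label{Yj}
\partial_zY_j=Y_{j+1},\quad\partial_rY_j=iY_{j+1}+i\beta\partial^jF,\quad
\delta Y_j=Y_{j+1}+i\beta(\delta r)\partial^jF .
\end{equation}
The last formula and \eqref{norms} give successively $Y_1\approx0$, $Y_0\approx0$, $Y_{-1}\approx0$. Also $F\approx0$ and $G'\approx0$, and therefore $H=Y_0-i\beta rF\approx0$. The same holds for the primitives of $F$, $G'$ and $H$.

$2^\circ$. By Lemma \ref{scalar}(a),
\[
Q=\tfrac12(E_p+E_s)H+\kappa_s^{-2}(E_s-E_p)F' .
\]
Let $a_*=\frac12(a_1^p+a_1^s)$. Then $a_1^s-a_1^p=i\beta\kappa_s^2r$ and $a_2^s-a_2^p=i\beta\kappa_s^2r\,a_*$. We apply Lemma \ref{scalar}(b) with $J=2$ to $H$, and with $J=3$ to $F'$. This gives
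\[
Q=\varrho\,(Y_0+a_*Y_{-1})+\widetilde Q,\qquad
\|\nabla^\alpha\widetilde Q\|_0\lesssim\|H\|_0+\|F\|_0\quad(|\alpha|\le2).
\]
By \eqref{Yj}, a derivative of order $l\ge1$ of $Y_j$ is a linear combination of $Y_{j+l}$ and $\partial^{j+l-1}F$. So it is $\approx0$ whenever $j+l\le1$. Consequently
\[
Q\approx0,\qquad\nabla Q\approx0,\qquad\nabla^2Q\approx\varrho\nabla^2Y_0 .
\]
Lemma \ref{scalar}(b) with $J=1$ gives in the same way
\[
X\approx0,\quad\nabla X\approx\varrho\nabla F,\qquad
\psi\approx0,\quad\nabla\psi\approx0,\quad\nabla^2\psi\approx\varrho\nabla^2G .
\]
These relations hold for both $\Lambda$ and $\bar\Lambda$, so we may apply $\fR$ to them. For the rest of the proof we absorb the factor $e^{i\theta}$ into $F,G,H$. By \eqref{ampl}, the amplitudes of $v$ are $\approx0$, and their gradients in $(z,r)$ are $\approx\varrho$ times the gradients of
\[
V_z=\re(Y_1+F),\qquad V_r=\re(iY_1+i\beta F),\qquad V_\varphi=\im G' .
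\]

$3^\circ$. We have $V_z-iV_r=Y_1+\frac12(1+\beta)F+\frac12(1-\beta)\overline F$. On a clamped curve this equals $B$, and $V_\varphi=B_3$. Since $V\approx0$, we get $\delta v\approx\delta(\varrho V)$, which is the claim there.

$4^\circ$. Consider a free curve. The terms of the strain tensor in cylindrical coordinates which do not contain $\partial_z$ or $\partial_r$ are $\approx0$. Hence $t(v)\approx\varrho\,t^0$, where $(t^0_z,t^0_r)$ is the plane-strain traction of $(V_z,V_r)$ and $t^0_\varphi=\mu\partial_{\bn}V_\varphi$. Put $\Psi=Y_2+(\beta+\frac12)F'$. From \eqref{Yj},
\begin{gather*}
\partial_zV_z+\partial_rV_r=(1-2\beta)\re F',\\
\partial_zV_z-\partial_rV_r=2\re\Psi,\qquad\partial_zV_r+\partial_rV_z=-2\im\Psi .
\end{gather*}
Since $(\lambda+\mu)(1-2\beta)=2\beta\mu$, Hooke's law yields
\[
t^0_z-it^0_r=2\mu\big(\beta\,\overline{\bn}\re F'+\bn\Psi\big).
\]
On the boundary, $\overline{\bn}/\bn=-\delta\overline Z$, $\ \delta r=(1-\delta\overline Z)/(2i)$ and $\delta\overline F=\overline{F'}\,\delta\overline Z$. Using the last formula of \eqref{Yj} we obtain
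\[
t^0_z-it^0_r=2\mu\bn\,\delta\big(Y_1+\tfrac12(1+\beta)F-\tfrac12\beta\overline F\big)=2\mu\bn\,\delta B .
\]
Finally, $\partial_{\bn}\im G'=-i\bn\,\delta\re G'$ by the Cauchy--Riemann equations.
\end{proof}

\subsection{Third step: solution of the limit problem.}
We now regard \eqref{limit} as a problem for $F,G,H$. It does not contain $\Lambda$, and it contains $m$ only through $\theta$.

\begin{lemma}\label{model}
If $T\ge T_0(\Pi,\lambda,\mu)$, there is a number $\tau\in[T,2T]$, independent of $m$, with the following property. For all smooth $B$ and real $B_3$ on $\Gamma_0$ with multiplier $e^{-\tau}$, the problem \eqref{limit} has a solution $F,G,H\in\cO_\tau$, which is symmetric in the case of a rod and satisfies
\[
\cN\le C\tau^{1/2}(\|B\|_1+\|B_3\|_1).
\]
\end{lemma}

\begin{proof}
We shall prove unique solvability when \eqref{limit} is posed on both curves $\Gamma_\pm$. For a rod we first extend the data to $\Gamma_-$ by $B(\overline Z)=\overline{B(Z)}$ and $B_3(\overline Z)=\pm B_3(Z)$, with the plus sign in the free case. The problem is then invariant under the substitution $F(Z)\mapsto\overline{F(\overline Z)}$, applied to all three unknowns. So its solution is symmetric.

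$1^\circ$. {\it The phase.} Put $\vartheta=\tau w-\theta$, and call $\tau$ admissible if
\begin{equation}\label{adm}
e^{4i\vartheta}=-\sgn(c_+c_-).
\end{equation}
The number $e^{4i\theta}$ equals $-1$ for a rod and $1$ otherwise. Hence the admissible $\tau$ form an arithmetic progression with difference $\pi/(2w)$, independent of $m$. For admissible $\tau$,
\[
c_\pm e^{\pm2i\vartheta}=\pm\varepsilon|c_\pm|,\qquad\text{where }\varepsilon=\sgn(c_+)\,e^{2i\vartheta}.
\]
The unimodular number $\varepsilon$ is independent of $\tau$ and $m$ up to its sign.

Write $F=e^{-\tau\zeta}f$, $H_1=e^{-\tau\zeta}h$ and $R=r/\omega'$. Primes on $f$ now denote $d/d\zeta$. The first equation in \eqref{limit} becomes
\begin{equation}\label{RH}
h+i\beta R\,(f'-\tau f)\pm\varepsilon|c_\pm|\,\overline f=b\quad\text{on }y=\pm w,\qquad
b=e^{\pm i\vartheta}e^{\tau s}B .
\end{equation}

$2^\circ$. {\it The operator $K$.} Let $\cH$ be the Hardy space of $1$-periodic holomorphic functions in $|y|<w$. We use the inner product and the functional
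\[
\langle f_1,f\rangle=\sum_\pm|c_\pm|\int_0^1(f_1\overline f)(s\pm iw)\,ds,\qquad
[\phi]=\sum_\pm\pm\int_0^1\phi(s\pm iw)\,ds .
\]
By Fourier series, a smooth periodic $\phi$ on the two lines is the trace of an element of $\cH$ if and only if $[\phi f_1]=0$ for all $f_1\in\cH$. Define $b^\sharp\in\cH$ and an antilinear operator $K$ in $\cH$ by
\[
\langle f_1,b^\sharp\rangle=\bar\varepsilon\,[bf_1],\qquad
\langle f_1,Kf\rangle=-i\beta\bar\varepsilon\,[Rff_1].
\]
Eliminating $h$, we find that \eqref{RH} is equivalent to
\begin{equation}\label{Keq}
f+\tau Kf-Kf'=b^\sharp .
\end{equation}
The form $[Rff_1]$ is symmetric; by Green's formula it is the Friedrichs form $\iint_{D/\mathbb Z}(f/\omega')(f_1/\omega')\,dz\,dr$. Therefore $K$ is self-adjoint in the real Hilbert space $(\cH,\re\langle\cdot,\cdot\rangle)$. Up to its sign, $K$ does not depend on $\tau$ or $m$.

Let $e_n$, $n\in\mathbb Z$, be the orthonormal basis of $\cH$ obtained by normalizing $e^{2\pi in\zeta}$. Then $|e_n|\le Ce^{-2\pi w(|n|\pm n)}$ on $y=\pm w$. Since $R$ is smooth, for every $j$ we have
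\begin{equation}\label{smooth}
|\langle e_l,Ke_n\rangle|\le C_j\sum_\pm\frac{e^{-2\pi w(|n|+|l|\pm(n+l))}}{(1+|n+l|)^{j}}
\le\frac{C_j'}{(1+|n|+|l|)^{j}} .
\end{equation}
Thus $K$ is smoothing. The same basis shows that $b^\sharp$ is smooth, $\|b^\sharp\|\le C\|b\|_{L^2}$ and $\|(b^\sharp)'\|\le C\|\partial_sb\|_{L^2}$.

$3^\circ$. {\it The choice of $\tau$.} Let $\mathcal P_n$ be the orthogonal projection onto the span of $e_l$, $|l|\le n$. By \eqref{smooth}, $\|K(1-\mathcal P_n)\|\le Cn^{-4}$. Hence $K$ has at most $CT^{1/4}$ eigenvalues of modulus at least $1/(4T)$.

Suppose that $\tau\in[T,2T]$ and that $\big|1-\tau|\sigma|\big|<\tau^{-1/2}$ for an eigenvalue $\sigma$ of $K$. Then $|\sigma|\ge1/(4T)$, and $\tau$ lies in an interval of length $8T^{1/2}$ determined by $\sigma$. This excludes at most $CT^{3/4}$ admissible numbers, whereas $[T,2T]$ contains at least $cT$ of them. So, for large $T$, there is an admissible $\tau\in[T,2T]$ such that, for either sign of $K$,
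\[
\|(1+\tau K)^{-1}\|\le\tau^{1/2}.
\]
The identity $\tau(1+\tau K)^{-1}K=1-(1+\tau K)^{-1}$ then gives $\|(1+\tau K)^{-1}K\|\le2\tau^{-1/2}$.

$4^\circ$. {\it The term $Kf'$.} We split $f$ by means of $\mathcal P_n$, with $n$ the integer part of $\tau^{1/4}$. By $3^\circ$ and \eqref{smooth},
\[
\|(1+\tau K)^{-1}Kf'\|\le C\big(\tau^{-1/2}n+\tau^{1/2}n^{-4}\big)\|f\|\le C\tau^{-1/4}\|f\| .
\]
Thus \eqref{Keq} has a unique solution for large $T$, and $\|f\|\le2\tau^{1/2}\|b^\sharp\|$. By \eqref{Keq} and \eqref{smooth}, $f$ is smooth and $\|f'\|\le\|(b^\sharp)'\|+C\tau\|f\|$. In view of \eqref{norms},
\[
\|F\|_1\le C(\tau\|f\|+\|f'\|)\le C\tau^{1/2}\|B\|_1 .
\]
Now \eqref{RH} determines a smooth $h\in\cH$, and with it $H_1$ and $H$. Equation \eqref{limit} expresses $Y_1$ linearly through $B$, $F$ and $\overline F$. So \eqref{Yj} gives $\|Y_2\|_0\le C(\|B\|_1+\|F\|_1)$.

$5^\circ$. {\it The function $G$.} Write $G'=e^{-\tau\zeta}g$ with $g=\sum g_ne^{2\pi in\zeta}$. The second equation in \eqref{limit} reads $\re(\xi_\pm g)=e^{\tau s}B_3$ on $y=\pm w$. Here $\xi_\pm=e^{\mp i\vartheta}$ on a free curve and $\xi_\pm=-ie^{\mp i\vartheta}$ on a clamped one. By \eqref{adm}, $\xi_+^2=-\xi_-^2$. If $b_n^\pm$ are the Fourier coefficients of the data, we get the systems
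\[
\xi_\pm e^{\mp2\pi nw}g_n+\bar\xi_\pm e^{\pm2\pi nw}\,\overline{g_{-n}}=2b_n^\pm .
\]
The systems for $n$ and $-n$ are complex conjugates of each other, and their determinants have modulus $2\cosh(4\pi nw)$. Hence the solution exists and is unique, and $|g_n|\le Ce^{-2\pi|n|w}(|b_n^+|+|b_n^-|)$. It follows that $G\in\cO_\tau$ and $\|G\|_2\le C\|B_3\|_1$.
\end{proof}

\section{Main result: length of the spectral bands}\label{s4}

\subsection{Main theorem.}

\begin{theorem}\label{main}
Let $\Pi$ be a strip, a pipe or a rod as in Section \ref{s21}, with each boundary component free or clamped.
\begin{itemize}
\item[(i)] For every $\Lambda\ge0$, the set of $\eta\in\mathbb C$ such that $\Lambda$ is an eigenvalue of $\cT(\eta)$ is discrete. The operator $\cT$ has no eigenvalues, and its spectrum is purely absolutely continuous.
\item[(ii)] There are a constant $C=C(\Pi,\lambda,\mu)$ and an absolute constant $q$ such that \eqref{length} holds for all $k$.
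\end{itemize}
\end{theorem}

\subsection{Lemma on a complex Floquet parameter.}
We put $\cT^M(\eta)=\bigoplus_{|m|\le M}\cT_m(\eta)$. For a strip, $\cT^M(\eta)=\cT(\eta)$.

\begin{lemma}\label{thomas}
For every $M\ge2$ there is a number $\tau\in[M,CM^q]$ such that $\cT^M(-i\tau)$ has no eigenvalue in the annulus $M^{-1}\le|\Lambda|\le M$.
\end{lemma}

\begin{proof}
Take $T=C_1M^{q_1}$ with large $C_1$ and $q_1$, and let $\tau$ be given by Lemma \ref{model}. It suffices to consider $0\le m\le M$, so that \eqref{range} holds.

Let $b$ be a smooth real triple on $\Gamma_0$ with multiplier $e^{-\tau}$. We solve \eqref{limit} with $(B,B_3)=\cJ^{-1}b$ and form the field \eqref{ansatz}. By Lemmas \ref{elastic} and \ref{model} and by \eqref{Jnorm},
\[
\|\operatorname{data}v-b\|_*\le CM^q\tau^{-1/2}\|b\|_*\le\tfrac14\|b\|_* .
\]
For a complex triple $b$ we treat the real and imaginary parts separately. We get a solution $v$ of \eqref{lame}, of order $m$ and with multiplier $e^{-\tau}$, such that
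\begin{equation}\label{half}
\|\operatorname{data}v-b\|_*\le\tfrac12\|b\|_* .
\end{equation}

Now let $u$ be a smooth solution of \eqref{lame}--\eqref{bc} of order $m$ with multiplier $e^{\tau}$. Consider the linear functional
\[
\Phi(b)=\int_{\rm free}(u_rb_r+u_\varphi b_\varphi+u_zb_z)\,dS-\int_{\rm clamped}t(u)\cdot b\,dS ,
\]
where the integrals are taken over the corresponding parts of $\partial\varpi$. The integrands are periodic, and $\Phi$ is bounded with respect to $\|\cdot\|_*$. The reflected field $v^\flat$ also solves \eqref{lame}, and products of $u$ and $v^\flat$ are periodic. Green's formula therefore gives
\[
0=\int_{\partial\varpi}(u\cdot Nv^\flat-Nu\cdot v^\flat)\,dS=\Phi(\operatorname{data}v).
\]
By \eqref{half}, $|\Phi(b)|\le\frac12\|\Phi\|\,\|b\|_*$ for all $b$, so $\Phi=0$.

Together with \eqref{bc}, this means that both $u$ and $Nu$ vanish on all of $\partial\Pi$. The extension of $u$ by zero is then a weak solution of the elliptic constant coefficient system \eqref{lame} in $\mathbb R^d$. It is real-analytic and vanishes outside $\Pi$, hence $u=0$.
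\end{proof}

\subsection{Proof of Theorem \ref{main}.}
$1^\circ$. Let $\Lambda>0$. Choose $M$ so large that $M^{-1}\le\Lambda\le M$ and that, by \eqref{largem}, the harmonics $|m|>M$ do not have the eigenvalue $\Lambda$ for real $\eta$. Lemma \ref{thomas} and (A) show that $\Lambda$ is an eigenvalue of $\cT^M(\eta)$ only for a discrete set of $\eta$. Hence $\Lambda$ is not an eigenvalue of $\cT(\eta)$ for some real $\eta$.

The same is true of $\Lambda=0$ with $\eta=\pi$. Indeed, a field of zero energy is a rigid motion, and a rigid motion with multiplier $-1$ vanishes. Now (A), applied to $\cT(\eta)$, and (B) prove (i). In particular, every band has positive length.

$2^\circ$. We turn to (ii). Let $\Upsilon_k=[\Lambda,\Lambda+\ell]$. Only finitely many bands meet $[0,1]$, so by $1^\circ$ we may assume that $\Lambda\ge1$. We may also assume that $0<\ell\le1$. Take $M=C_2\Lambda$, with $C_2\ge2$ so large that the harmonics $|m|>M$ have no eigenvalues in $[0,\Lambda+1]$ for real $\eta$. Then $\cT^M(\eta)$ has an eigenvalue in $\Upsilon_k$ for every real $\eta$. Let $\tau$ be given by Lemma \ref{thomas}.

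Put $S=C_3\tau^2$ with a large $C_3$. By \eqref{korn}, for $|\eta|\le2\tau$ the operator $(\cT^M(\eta)+S)^{-1}$ exists and maps the dual of the form domain into $H^1(\varpi)^d$ with norm at most $C$. Since $d\le3$, the embedding $H^1(\varpi)\subset L^2(\varpi)$ belongs to the Schatten class of order $4$. Hence the resolvent is holomorphic and bounded by $C$ in the Hilbert--Schmidt norm. The regularized determinant \cite[Ch.\,9]{Si}
\[
\mathcal D(\eta)=\det\nolimits_2\big(1-(\Lambda+S)(\cT^M(\eta)+S)^{-1}\big)=\prod_j(1-z_j)e^{z_j}
\]
is thus holomorphic for $|\eta|\le2\tau$. Here $z_j=(\Lambda+S)/(\Lambda^{(j)}+S)$, where $\Lambda^{(j)}$ are the eigenvalues of $\cT^M(\eta)$ with algebraic multiplicities. Weyl's inequality gives $\sum|z_j|^2\le C\tau^4$.

We estimate $\mathcal D$ in three ways. First, $|(1-z)e^z|\le e^{|z|^2/2}$, so that
\[
\log|\mathcal D(\eta)|\le C\tau^4,\qquad|\eta|\le2\tau .
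\]
Second, for real $\eta$ one of the $\Lambda^{(j)}$ lies in $\Upsilon_k$, and the corresponding factor is at most $e\ell$. Hence
\[
\log|\mathcal D(\eta)|\le\log\ell+C\tau^4,\qquad-2\tau\le\eta\le2\tau .
\]
Third, at $\eta=-i\tau$ Lemma \ref{thomas} gives $|\Lambda^{(j)}-\Lambda|\ge\frac12$ for all $j$, and so $|1-z_j|\ge c\tau^{-2}$. A factor with $|z_j|\le\frac12$ has modulus at least $e^{-|z_j|^2}$. Any other factor has modulus at least $c\tau^{-2}e^{-|z_j|}\ge e^{-C\tau|z_j|^2}$. Therefore
\[
\log|\mathcal D(-i\tau)|\ge-C\tau^5 .
\]

The function $\log|\mathcal D|$ is subharmonic in the half-disc $\{|\eta|<2\tau,\ \im\eta<0\}$. The harmonic measure of the diameter at the point $-i\tau$ is an absolute constant $\omega_0>0$. Consequently
\[
-C\tau^5\le\omega_0\log\ell+C\tau^4 .
\]
Since $\tau\le C\Lambda^q$, this proves \eqref{length}. \qed

\section{Appendix: construction of the scalar waves}\label{s5}

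Here we prove Lemma \ref{scalar}.

\subsection{Fractional primitives.}
For $Z=\omega(\zeta)$, the integral $\int_Z^\infty$ is taken along the path $t=\omega(\zeta+x)$, $x>0$, and we write $p=t-Z$. The quotient $p/x$ is smooth in $(\zeta,x)$ up to the boundary, and it is holomorphic and periodic in $\zeta$. It is bounded with all its derivatives and bounded away from zero, and it tends to $1$ as $x\to\infty$. We define the powers of $p$ by the continuous branch of $\arg p$ which tends to $0$ at infinity. Young's inequality shows that
\begin{equation}\label{young}
\Big\|\int_Z^\infty W(Z,t)F(t)\,dt\Big\|_0\le C\|F\|_0\qquad\text{if }|W|\le(1+x^{-1/2})\,e^{\tau x/2}.
\end{equation}

For $\alpha=\frac12,1,\frac32,\dots$ we define operators in $\cO_\tau$ by
\[
I^\alpha F(Z)=\frac1{\Gamma(\alpha)}\int_Z^\infty p^{\alpha-1}F(t)\,dt ,
\]
and we let $I^0$ be the identity. Differentiation and integration by parts give $\partial I^{\alpha+1}=I^{\alpha+1}\partial=-I^\alpha$. So all $I^\alpha$ commute with $\partial$, and $I^{\alpha+j}=(-\partial)^{-j}I^\alpha$.

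Moreover, $I^{1/2}I^{1/2}=I^1$. By Fubini's theorem, this amounts to
\[
\int_Z^t(t'-Z)^{-1/2}(t-t')^{-1/2}\,dt'=\pi
\]
along the path. The integral is an increment of a branch of the arcsine between the arguments $-1$ and $1$, and hence an odd multiple of $\pi$. It is continuous in $x$ and tends to $\pi$ as $x\to0$, which proves the identity.

Let $l=m+1$ for $d=3$ and $l=1$ for $d=2$, so that $l-\nu-1$ is $\frac12$ or $0$. For $F\in\cO_\tau$ we put $\widetilde F=(-\partial)^lI^{l-\nu-1}F$. The above identities and \eqref{young} give
\begin{equation}\label{Ftilde}
I^{\nu+1+j}\widetilde F=(-\partial)^{-j}F,\qquad\|\widetilde F\|_{-l-3}\le C\|F\|_{-3}.
\end{equation}
For a rod, all these operators preserve symmetry.

\subsection{The integral representation.}
With $(\nu+1)_n=\Gamma(\nu+1+n)/\Gamma(\nu+1)$, let
\[
j_\nu(\xi)=\sum_{n\ge0}\frac{(-\xi/4)^n}{n!\,(\nu+1)_n},\qquad
A(p,r)=\Big(1+\frac p{2ir}\Big)^\nu j_\nu\big(\kappa^2p(p+2ir)\big).
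\]
Since $\nu\ge-\frac12$, we have $|j_\nu(\xi)|\le\cosh|\xi|^{1/2}$. For $d=2$ the first factor of $A$ is absent. For $d=3$ we take its principal branch, which is possible because $p+2ir=t-\overline Z$ lies in the upper half-plane. We define
\begin{gather*}
E^0F=\frac{\varrho}{\Gamma(\nu+1)}\int_Z^\infty p^\nu A(p,r)\widetilde F(t)\,dt,\\
E_\kappa F=E^0\big(F+\tfrac12(\nu+1)\kappa^2\partial^{-2}F\big).
\end{gather*}
The integral converges by \eqref{range}. The parametrization by $x$ shows that $E^0F$ is smooth on $D_0\cup\Gamma_0$, has multiplier $e^{-\tau}$, and is holomorphic in $\Lambda$.

{\it Proof of} (a). Put $\rho^2=p(p+2ir)=(t-z)^2+r^2$. For $d=3$,
\begin{equation}\label{kernel}
\varrho\,p^\nu A=(2i)^{-\nu}r^{-m}\rho^{2\nu}j_\nu(\kappa^2\rho^2).
\end{equation}
By Bessel's equation, this function times $e^{im\varphi}$ solves the Helmholtz equation for each fixed $t$. Since $\nu$ is a half-integer, the integral equals one half of an integral over a loop which comes from infinity, encircles $Z$ and returns. The loop can be kept fixed when $(z,r)$ varies a little, so we may differentiate under the integral sign.

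For $d=2$ the kernel is the Bessel function $J_0(\kappa\rho)$, which solves the Helmholtz equation. The derivative $\partial/\partial\overline Z$ produces no endpoint term. The differentiated kernel vanishes at $t=Z$, so $\partial/\partial Z$ produces none either.

In both cases the kernel depends on $t$ and $z$ only through $t-z$. Integration by parts therefore gives $\partial_zE^0F=E^0F'$.

{\it Proof of} (c). Let $\Lambda$ be real, $F$ symmetric and $r>0$ small. We deform the path into the vertical segment from $Z$ to $z$, followed by the real half-axis. On both parts, $\rho^{2\nu}=(t-Z)^\nu(t-\overline Z)^\nu$ is positive. Since $\fR E^0F=\im(i^\nu E^0F)$, formula \eqref{kernel} shows that the half-axis does not contribute. The segment gives
\[
\fR E^0F=-\frac{2^{-\nu-1}r^m}{\Gamma(\nu+1)}\int_{-1}^1(1-x^2)^\nu j_\nu\big(\kappa^2r^2(1-x^2)\big)\widetilde F(z+irx)\,dx .
\]
Both sides are holomorphic in $\Lambda$, so this remains true for complex $\Lambda$. The right-hand side is $r^m$ times an analytic function of $(z,r^2)$. This proves (c) for $E^0$, and hence for $E_\kappa$.

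\subsection{Asymptotic expansion.}
It remains to prove (b). Let $A=\sum_jA_j(r)p^j$ be the Taylor series at $p=0$. By \eqref{Ftilde}, its $j$th term contributes $\varrho\,a_j^0\,\partial^{-j}F$ to $E^0F$, where $a_j^0=(-1)^j(\nu+1)_jA_j$. A direct calculation gives
\[
a_0^0=1,\qquad a_1^0=a_1,\qquad a_2^0=a_2-\tfrac12(\nu+1)\kappa^2 .
\]
The correction in the definition of $E_\kappa$ thus turns $a_2^0$ into $a_2$.

We keep the terms with $j<8$ and integrate the rest by parts $l+3$ times. No endpoint terms arise, and we get
\begin{equation}\label{rem}
E^0F-\varrho\sum_{j<8}a_j^0\,\partial^{-j}F=(-1)^{l+3}\varrho\int_Z^\infty W(p,r)\,\partial^{-l-3}\widetilde F(t)\,dt,
\end{equation}
where
\[
W=\frac{1}{\Gamma(\nu+1)}\,\partial_p^{\,l+3}\Big(p^\nu\Big(A-\sum_{j<8}A_jp^j\Big)\Big).
\]
We claim that for $Z\in\Gamma_0$ all derivatives of $W$ in $(p,r)$ of order at most $2$ are bounded by
\begin{equation}\label{Wbound}
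CM^{16}e^{CM^4|p|}.
\end{equation}
To control the derivatives in $r$ by Cauchy's inequality, we let $r$ vary in a small fixed complex neighbourhood of its values on $\Gamma_0$.

For $|p|\le c/M$ we have $|A|\le C$, so that $|A_j|\le C(CM)^j$. Also $(\nu+1)_j\le(2M)^jj!$. In particular, the coefficients $a_j^0$, $j<8$, and their first two derivatives are $\lesssim1$. Near $p=0$,
\[
W=\sum_{j\ge8}\frac{(\nu+1)_jA_j}{\Gamma(j+\nu-l-2)}\,p^{\,j+\nu-l-3},\qquad\nu-l\in\{-\tfrac32,-1\}.
\]
The $j$th coefficient is at most $(CM^2)^j$, and the lowest exponent is at least $\frac72$. This proves \eqref{Wbound} for $|p|\le c_1M^{-2}$, if $c_1$ is small enough.

For $|p|>c_1M^{-2}$ we use Cauchy's inequality on the disc of radius $\frac12c_1M^{-2}$ centred at $p$. The function being differentiated is at most $e^{CM(1+|p|)}$ there, and the order of differentiation is at most $M+6$. We get the bound $e^{CM^2(1+|p|)}$, which is at most $e^{C'M^4|p|}$ in this range. So \eqref{Wbound} holds.

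Since $W=O(|p|^{7/2})$ at $p=0$, we may differentiate \eqref{rem} twice in $(z,r)$ under the integral sign. By \eqref{Wbound}, \eqref{range}, \eqref{young} and \eqref{Ftilde}, the derivatives of \eqref{rem} of order at most $2$ have norms $\|\cdot\|_0\lesssim\|F\|_{-3}$. Finally, by \eqref{norms},
\[
\|\nabla^\alpha(\varrho\,a_j^0\,\partial^{-j}F)\|_0\lesssim\|F\|_{|\alpha|-J}\qquad\text{for }J\le j<8 .
\]
Applying these estimates to $F+\frac12(\nu+1)\kappa^2\partial^{-2}F$ in place of $F$ proves (b). \qed

\begin{thebibliography}{99}

\bibitem{BNR} F.L. Bakharev, S.A. Nazarov, K.M. Ruotsalainen, A gap in the spectrum of the Neumann--Laplacian on a periodic waveguide, arXiv:1110.5990.

\bibitem{BT} F.L. Bakharev, J. Taskinen, Bands in the spectrum of a periodic elastic waveguide, arXiv:1602.04793.

\bibitem{Fr} L. Friedlander, Absolute continuity of the spectra of periodic waveguides, Contemp. Math. 339 (2003), 37--42.

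\bibitem{Fri} K. Friedrichs, On certain inequalities and characteristic value problems for analytic functions and for functions of two variables, Trans. Amer. Math. Soc. 41 (1937), 321--364.

\bibitem{FH} X. Fu, Z. Huang, Absence of flat bands for generic periodic tensors, arXiv:2612.10563.

\bibitem{He} P. Henrici, Zur Funktionentheorie der Wellengleichung, Comment. Math. Helv. 27 (1953), 235--293.

\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, Springer, Berlin, 1995.

\bibitem{Ku} P. Kuchment, An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53 (2016), 343--414.

\bibitem{Mu} N.I. Muskhelishvili, Some Basic Problems of the Mathematical Theory of Elasticity, Noordhoff, Groningen, 1953.

\bibitem{Na} S.A. Nazarov, A gap in the continuous spectrum of an elastic waveguide, C. R. M\'ecanique 336 (2008), 751--756.

\bibitem{NRT} S.A. Nazarov, K. Ruotsalainen, J. Taskinen, Essential spectrum of a periodic elastic waveguide may contain arbitrarily many gaps, Appl. Anal. 89 (2010), 109--124.

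\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, New York, 1978.

\bibitem{ShS} E. Shargorodsky, A.V. Sobolev, Quasiconformal mappings and periodic spectral problems in dimension two, J. Anal. Math. 91 (2003), 67--103.

\bibitem{Si} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., Providence, 2005.

\bibitem{SW} A.V. Sobolev, J. Walthoe, Absolute continuity in periodic waveguides, Proc. London Math. Soc. 85 (2002), 717--741.

\bibitem{SuSh} T.A. Suslina, R.G. Shterenberg, Absolute continuity of the spectrum of the magnetic Schr\"odinger operator with a metric in a two-dimensional periodic waveguide, St. Petersburg Math. J. 14 (2003), 305--343.

\bibitem{Th} L.E. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{Ve} I.N. Vekua, New Methods for Solving Elliptic Equations, North-Holland, Amsterdam, 1967.

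\end{thebibliography}

\end{document}
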